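\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{oldtheorem}{Theorem}
\renewcommand{\theoldtheorem}{\Alph{oldtheorem}}

\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\Sn}{\mathbb S^{n-1}}
\newcommand{\Ha}{\mathcal H^{n-1}}
\newcommand{\A}{\mathcal A(n)}
\newcommand{\bd}{\operatorname{bd}}

\begin{document}

\title{\bf A reflection proof of Saroglou's theorem on the non-homogeneous Firey problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K\subseteq\Rn$ be a convex body with the origin in its interior, whose support function $h$ is a weak solution of
$$\det(h_{ij}+\delta_{ij}h)_{i,j=1}^{n-1}=G(h)\qquad\textnormal{on }\Sn,$$
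where $G$ is positive and continuous and $\theta^{n+1}G(\theta)$ is strictly increasing. Saroglou proved that $K$ is a body of revolution, and that it is a ball if $G$ is monotone or if the barycentre of $K$ is the origin. We give a short proof of the full theorem. One application of the Borell--Brascamp--Lieb inequality shows that every hyperplane through the origin cuts $K$ into two parts, one of which contains the mirror image of the other. All assertions follow from this. No regularity theory or approximation is needed.
\end{abstract}

\section{Introduction}

This note concerns the Monge--Amp\`ere type equation
\begin{equation}\label{eq-MA}
\det(h_{ij}+\delta_{ij}h)_{i,j=1}^{n-1}=G(h)\qquad\textnormal{on }\Sn,
\end{equation}
where $n\geq2$, the function $G:(0,\infty)\to(0,\infty)$ is continuous, and $h_{ij}$ are the second covariant derivatives of $h$ in an orthonormal frame. The unknown is the \emph{support function} $h_K(v)=\max_{X\in K}\langle X,v\rangle$ of a convex body $K\subseteq\Rn$ that has the origin $o$ in its interior. The \emph{surface area measure} $S_K$ is the image of the Hausdorff measure $\Ha$ on the boundary of $K$ under the Gauss map, and we understand (\ref{eq-MA}) in the weak sense
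\begin{equation}\label{eq-main}
dS_K=G(h_K)\,d\Ha.
\end{equation}
This is the isotropic case of the Orlicz--Minkowski problem \cite{HLYZ}.

For $G(\theta)=\theta^{-1}$, the question whether a solution must be a ball goes back to Firey \cite{Firey}, and it was answered in $\R^3$ by Andrews \cite{Andrews}. More generally, negative powers of $\theta$ correspond to self-similar solutions of flows by powers of the Gauss curvature. These were classified by means of the maximum principle in the following range.

\begin{oldtheorem}[Brendle, Choi, Daskalopoulos \cite{BCD}]\label{thm-BCD}
If $G(\theta)=\theta^q$ with $-n-1<q<0$, then the unit ball is the only smooth solution of (\ref{eq-main}).
\end{oldtheorem}

Saroglou \cite{Saroglou} extended this to non-homogeneous $G$. Following him, we write $\A$ for the class of continuous functions $G:(0,\infty)\to(0,\infty)$ such that $\theta G(\theta)+nH(\theta)$ is strictly increasing, where $H$ is an antiderivative of $G$. This class contains $\theta^q$ for every $q>-n-1$. We write $b(K)$ for the barycentre of $K$. Our purpose is to give a simple proof of his main result.

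\begin{theorem}[Saroglou {\cite[Theorem 1.1]{Saroglou}}]\label{thm-main}
Suppose that $G\in\A$ and that the convex body $K\subseteq\Rn$ has the origin in its interior and satisfies (\ref{eq-main}). Then the following hold.
\begin{enumerate}[i)]
\item There is a line through $o$ such that $K$ is invariant under all orthogonal maps that fix this line pointwise.
\item If $b(K)=o$, then $K$ is a Euclidean ball centered at $o$.
\item If $G$ is monotone, then $K$ is a Euclidean ball. If $G$ is strictly monotone, this ball is centered at $o$.
\end{enumerate}
\end{theorem}

The exponent $q=-n-1$ has to be excluded, because it admits ellipsoids as solutions. Moreover, by \cite[Theorem 1.2]{Saroglou}, there are non-spherical solutions for some non-monotone $G\in\A$.

The proof in \cite{Saroglou} has two stages. First, the Steiner symmetrization of the polar body is differentiated, and results of Meyer and Reisner \cite{MR} are used to show that $K$ is symmetric about each hyperplane through $o$ that bisects its volume (about every hyperplane through $o$, if $b(K)=o$). This gives (i) and (ii). Second, $h_K$ is shown to be monotone along meridians. For this, parts of the boundary of $K$ are glued to spherical parts, $G$ is perturbed, and curvature functions are compared with the help of the regularity theory of the Minkowski problem.

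Short proofs have since been found for special cases, with $K$ smooth and $G$ of class $C^1$. Ivaki and Milman \cite{IM} used the local Brunn--Minkowski inequality to prove (ii) when $(\theta^{n+1}G)'>0$, and to prove Theorem \ref{thm-BCD} for $-n-1<q\leq-2$ and for $q=-1$. Ivaki \cite{Ivaki} treated the case $G'>0$ with the Heintze--Karcher inequality. We are not aware of a proof of (i), or of (iii) in general, other than the original one.

We replace both stages of \cite{Saroglou} by one statement, which applies to all hyperplanes through the origin. For $e\in\Sn$, let $R_e$ be the reflection in $e^\perp$ and let $e^+:=\{X\in\Rn:\langle X,e\rangle\geq0\}$.

\begin{theorem}\label{thm-reflection}
Let $K$ be as in Theorem \ref{thm-main} and let $e\in\Sn$. Then one of the sets $K\cap e^+$ and $(R_eK)\cap e^+$ contains the other.
\end{theorem}

The idea is as follows. The polar body of $K$ lies between the graphs of two functions $-f_1$ and $f_0$, defined on a subset of $e^\perp$, and we have to show that $f_1-f_0$ does not change sign. If it did, then by the equation its positive and negative parts would give a two-parameter deformation along which a certain integral is strictly convex to second order. The Borell--Brascamp--Lieb inequality forbids this. After some preliminaries, we rewrite the equation in Section 3 and prove the required inequality in Section 4. Theorems \ref{thm-reflection} and \ref{thm-main} are proved in Sections 5 and 6.

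Several ingredients come from earlier work. The use of continuous Steiner symmetrization of the polar body in this problem is due to Saroglou \cite{Saroglou}. Borell's inequality was applied to polars of shadow systems by Campi and Gronchi \cite{CG}; see also \cite{MR}, and \cite{HI} for related Poincar\'e inequalities on caps. Testing with positive and negative parts is Courant's nodal domain argument. It is used, together with reflections, to prove axial symmetry and monotonicity for semilinear equations, for instance by Pacella and Weth \cite{PW}, and the passage from reflections to axial symmetry is standard in that setting \cite{Brock}. Finally, we treat the interpolation parameter as an additional space variable. This variant of the Cayley trick was suggested by the Hodge--Riemann relations of Ross and Toma \cite{RT}, although their results are not used.

\section{Preliminaries}

We collect here the standard facts that will be needed; see \cite{Schneider} for those on convex bodies. For $a\in\R$, we set $a_\pm:=\max\{\pm a,0\}$. Points of $\Rn$ are often written as $(x,y)\in\R^{n-1}\times\R$, and $e_n=(o,1)$.

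Let $L\subseteq\Rn$ be a convex body with $o$ in its interior. Its \emph{polar body} is
$$L^\circ=\{Y\in\Rn:\langle X,Y\rangle\leq1\textnormal{ for all }X\in L\}.$$
We have $L^{\circ\circ}=L$, and $h_{L^\circ}$ is the gauge of $L$, so that $L=\{h_{L^\circ}\leq1\}$. A point $X$ of the boundary $\bd L$ is \emph{regular} if $L$ has a unique outer unit normal $\nu_L(X)$ there. This is the case $\Ha$-almost everywhere. For regular $X$, set
$$X^*:=\frac{\nu_L(X)}{\langle X,\nu_L(X)\rangle}\in\bd L^\circ.$$
This is the only point of $L^\circ$ at which $\langle X,\cdot\rangle$ attains its maximum value $1$. Hence, if $X^*$ is a regular point of $L^\circ$, then $X^{**}=X$.

The \emph{cone measure} on $\bd L$ is $d\mu_L(X):=\langle X,\nu_L(X)\rangle\,d\Ha(X)$. For a Borel set $\omega\subseteq\bd L$, the number $\mu_L(\omega)$ is $n$ times the volume of $\bigcup_{X\in\omega}[o,X]$. We can compute this volume by parametrizing the rays from $o$ either by $\Sn$ or by the hyperplane $\{(p,1):p\in\R^{n-1}\}$. Thus, for Borel functions $\chi\geq0$,
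\begin{align}
\int_{\bd L}\chi\,d\mu_L&=\int_{\Sn}\chi\Big(\frac{v}{h_{L^\circ}(v)}\Big)\,h_{L^\circ}(v)^{-n}\,d\Ha(v),\label{eq-cone-1}\\
\int_{\bd L\cap\{\langle\cdot,e_n\rangle>0\}}\chi\,d\mu_L&=\int_{\R^{n-1}}\chi\Big(\frac{(p,1)}{h_{L^\circ}(p,1)}\Big)\,h_{L^\circ}(p,1)^{-n}\,dp.\label{eq-cone-2}
\end{align}

The measure $S_L$ satisfies $\int_{\Sn}v\,dS_L(v)=o$, and it determines $L$ up to translation (Minkowski's uniqueness theorem). If $C$ is a compact set and $\langle Z,\cdot\rangle$ has a unique maximizer $Q$ on $C$, then the support function $h_C$ is differentiable at $Z$, with gradient $Q$ (apply \cite[Corollary 1.7.3]{Schneider} to the convex hull of $C$).

Our main tool is the case of exponent $-1/n$ of the Borell--Brascamp--Lieb inequality.

\begin{oldtheorem}[\cite{Borell,BL}; see also {\cite[Theorem 10.1]{Gardner}}]\label{thm-BBL}
Let $U\subseteq\Rn$ be convex, and let $\Psi,\Psi_1,\Psi_2:U\to(0,\infty)$ be Borel functions whose $(-n)$-th powers are integrable. If $\Psi(\frac{z_1+z_2}2)\leq\frac12(\Psi_1(z_1)+\Psi_2(z_2))$ for all $z_1,z_2\in U$, then
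$$\int_U\Psi^{-n}\geq\min\Big\{\int_U\Psi_1^{-n},\ \int_U\Psi_2^{-n}\Big\}.$$
\end{oldtheorem}

\section{The class $\A$ and the equation for the polar body}

From now on, we set $\kappa(\theta):=\theta^{n+1}G(\theta)$. The hypothesis on $G$ will be used only through the next lemma.

\begin{lemma}\label{lemma-kappa}
If $G\in\A$, then $\kappa$ is strictly increasing.
\end{lemma}
\begin{proof}
Let $F:=\theta G+nH$. Then $\kappa=\theta^nF-n\theta^nH$ and $(\theta^nH)'=\theta^{n-1}F$. Since $F$ is strictly increasing, for $0<s<t$ we get
$$\kappa(t)-\kappa(s)=t^nF(t)-s^nF(s)-n\int_s^t\theta^{n-1}F(\theta)\,d\theta\geq s^n\big(F(t)-F(s)\big)>0.\qedhere$$
\end{proof}

Next, we express (\ref{eq-main}) in terms of the upper boundary of the polar body.

\begin{lemma}\label{lemma-polar}
Let $K$ be as in Theorem \ref{thm-main} and set $P:=K^\circ$. Let $\Omega$ be the interior of the projection of $P$ onto $\R^{n-1}$, and let $f(x):=\max\{y:(x,y)\in P\}$ for $x\in\Omega$. Then, for almost every $p\in\R^{n-1}$, the function $\langle(p,1),\cdot\rangle$ has a unique maximizer on $P$, and this maximizer has the form $(x(p),f(x(p)))$ with $x(p)\in\Omega$. Furthermore, for every Borel function $\xi\geq0$ on $\Omega$,
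\begin{equation}\label{eq-polar}
\int_{\R^{n-1}}\frac{\xi(x(p))}{h_P(p,1)^{n+1}}\,dp=\int_\Omega\xi(x)\,\kappa\Big(\big(|x|^2+f(x)^2\big)^{-1/2}\Big)\,dx.
\end{equation}
\end{lemma}
\begin{proof}
By (\ref{eq-main}), we have $h_K\,dS_K=\kappa(h_K)h_K^{-n}\,d\Ha$. Together with (\ref{eq-cone-1}) for $L=P$, this gives, for Borel functions $\chi\geq0$ on $\bd P$,
\begin{equation}\label{eq-push}
\int_{\bd K}\chi(X^*)\,d\mu_K(X)=\int_{\Sn}\chi\Big(\frac{v}{h_K(v)}\Big)h_K(v)\,dS_K(v)=\int_{\bd P}\chi(Y)\,\kappa\Big(\frac1{|Y|}\Big)\,d\mu_P(Y).
\end{equation}
Taking for $\chi$ the indicator function of the non-regular points, we see that for $\mu_K$-almost every $X$, the point $X^*$ is regular and $X^{**}=X$.

Let $\Gamma$ be the graph of $f$. A regular point $Y$ of $P$ lies on $\Gamma$ if and only if $\langle Y^*,e_n\rangle>0$; note that a regular point over $\bd\Omega$ has its normal in $e_n^\perp$. By (\ref{eq-cone-2}), for almost every $p$ both $X=(p,1)/h_P(p,1)$ and $X^*$ are regular. For such $p$, the point $X^*$ is the unique maximizer of $\langle(p,1),\cdot\rangle$ on $P$, and it lies on $\Gamma$ because $\langle X^{**},e_n\rangle=1/h_P(p,1)>0$. This is the first assertion.

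Now apply (\ref{eq-push}) to the function $\chi$ that equals $\xi(x)\langle Y^*,e_n\rangle$ at regular points $Y=(x,f(x))$ of $\Gamma$ and vanishes elsewhere. For almost every $X$, we have $\chi(X^*)=0$ if $\langle X,e_n\rangle\leq0$, and $\chi(X^*)=\xi(x(p))/h_P(p,1)$ if $X=(p,1)/h_P(p,1)$. By (\ref{eq-cone-2}), the left-hand sides of (\ref{eq-push}) and (\ref{eq-polar}) therefore agree. So do the right-hand sides, since on $\Gamma$ we have $\langle Y^*,e_n\rangle\,d\mu_P=\langle\nu_P,e_n\rangle\,d\Ha=dx$.
\end{proof}

\section{An inequality for convex functions}

The following proposition is the heart of the proof. It does not involve the equation.

\begin{proposition}\label{prop-key}
Let $I$ be a compact interval with $[0,1]$ in its interior, and let $\Phi:I\times\R^{n-1}\to(0,\infty)$ be a convex function such that, for some constants $c,M>0$,
\begin{equation}\label{eq-bounds}
\Phi(t,p)\geq c(1+|p|),\qquad|\Phi(t,p)-\Phi(s,p)|\leq M|t-s|,\qquad\textnormal{for all }s,t\in I,\ p\in\R^{n-1}.
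\end{equation}
Suppose that, for $i=0,1$, the derivative $\partial_t\Phi(i,p)$ exists for almost every $p$, and set
$$\alpha_i^\pm:=\int_{\R^{n-1}}\frac{(\partial_t\Phi(i,p))_\pm}{\Phi(i,p)^{n+1}}\,dp.$$
Then the inequalities $\alpha_1^+<\alpha_0^+$ and $\alpha_1^->\alpha_0^-$ cannot both hold.
\end{proposition}
\begin{proof}
We split $\Phi$ into its increasing and decreasing parts in $t$, and then translate the two parts independently. With $s$ ranging over $I$, define
$$\Phi_+(t,p):=\min_{s\geq t}\Phi(s,p),\qquad\Phi_-(t,p):=\min_{s\leq t}\Phi(s,p),\qquad\Phi_*(p):=\min_s\Phi(s,p).$$
The functions $\Phi_\pm$ are convex on $I\times\R^{n-1}$, being partial minima of a convex function under convex constraints. If $t_*$ is a minimum point of $\Phi(\cdot,p)$, then
$$\Phi_+(t,p)=\Phi(\max\{t,t_*\},p),\qquad\Phi_-(t,p)=\Phi(\min\{t,t_*\},p).$$
It follows that $\Phi_\pm$ satisfy (\ref{eq-bounds}) and that $\min\{\Phi_+,\Phi_-\}=\Phi_*$. By considering the cases $i<t_*$, $i=t_*$ and $i>t_*$, we also find that, whenever $\partial_t\Phi(i,p)$ exists,
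$$\partial_t(\Phi_\pm^{-n})(i,p)=\mp n\,(\partial_t\Phi(i,p))_\pm\,\Phi(i,p)^{-n-1}.$$
Set $A_\pm(t):=\int_{\R^{n-1}}\Phi_\pm(t,p)^{-n}dp$. By (\ref{eq-bounds}) and dominated convergence, $A_\pm$ are finite and continuous, and $A_\pm'(i)=\mp n\alpha_i^\pm$ for $i=0,1$. Hence, the functions $D_\pm(s):=A_\pm(1+s)-A_\pm(s)$, defined for $s$ near $0$, satisfy
$$D_+'(0)=n(\alpha_0^+-\alpha_1^+),\qquad D_-'(0)=n(\alpha_1^--\alpha_0^-).$$
Assume, towards a contradiction, that both derivatives are positive.

For $\sigma=(\sigma_+,\sigma_-)\in\R^2$ close to $0$ and $(t,p)\in U:=[0,1]\times\R^{n-1}\subseteq\Rn$, set
$$\Psi_\sigma(t,p):=\max\{\Phi_+(t+\sigma_+,p),\ \Phi_-(t+\sigma_-,p)\},\qquad W(\sigma):=\int_U\Psi_\sigma^{-n}\,dt\,dp.$$
Since $\Psi_\sigma(t,p)$ is jointly convex in $(\sigma,t,p)$, Theorem \ref{thm-BBL} yields
\begin{equation}\label{eq-quasi}
W(0)\geq\min\{W(\sigma),W(-\sigma)\}.
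\end{equation}
On the other hand, both entries of the maximum are at least $\Phi_*(p)$. Therefore
$$\Psi_\sigma(t,p)^{-n}\geq\Phi_+(t+\sigma_+,p)^{-n}+\Phi_-(t+\sigma_-,p)^{-n}-\Phi_*(p)^{-n},$$
with equality when $\sigma=0$. Integrating over $U$, we obtain
\begin{align*}
W(\sigma)-W(0)&\geq\sum_\pm\int_0^1\big(A_\pm(t+\sigma_\pm)-A_\pm(t)\big)\,dt=\sum_\pm\int_0^{\sigma_\pm}D_\pm(s)\,ds\\
&=D_+(0)\sigma_++D_-(0)\sigma_-+\tfrac12\big(D_+'(0)\sigma_+^2+D_-'(0)\sigma_-^2\big)+o(|\sigma|^2).
\end{align*}
The linear part vanishes on some line through $0$ in $\R^2$, and the quadratic part is positive definite. For small $\sigma\neq0$ on that line, both $W(\sigma)$ and $W(-\sigma)$ exceed $W(0)$. This contradicts (\ref{eq-quasi}).
\end{proof}

\section{Reflections of solutions}

We now apply Proposition \ref{prop-key} to the continuous Steiner symmetrization that joins $K^\circ$ to its mirror image.

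\begin{proof}[Proof of Theorem \ref{thm-reflection}]
Equation (\ref{eq-main}) is invariant under orthogonal maps. Thus, we may assume that $e=e_n$, and Lemma \ref{lemma-polar} applies to both $K_0:=K$ and $K_1:=R_eK$. The polar bodies $P_0$ and $P_1=R_eP_0$ give the same set $\Omega$. Denote by $f_i$ and $x_i(p)$ the objects that the lemma associates with $K_i$. The chord of $P_0$ over $x\in\Omega$ is $\{x\}\times[-f_1(x),f_0(x)]$, so $f_0+f_1>0$ on $\Omega$. The functions $f_i$ are bounded and concave, so $u:=f_1-f_0$ is bounded and continuous on $\Omega$. Define
$$\Phi(t,p):=\sup_{x\in\Omega}\big(\langle p,x\rangle+(1-t)f_0(x)+tf_1(x)\big),\qquad(t,p)\in\R\times\R^{n-1}.$$
This function is convex, it is Lipschitz in $t$ with constant $\sup|u|$, and $\Phi(i,p)=h_{P_i}(p,1)$ for $i=0,1$. Since $o$ is interior to $P_0$, there is $r>0$ such that $\{|x|\leq r\}\subseteq\Omega$ and $f_0,f_1\geq r$ on this ball. For $t$ in a compact interval $I$ slightly larger than $[0,1]$, we then have $f_0+tu\geq r/2$ on the ball, whence $\Phi(t,p)\geq r|p|+r/2$. Thus, (\ref{eq-bounds}) holds.

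We claim that, for $i=0,1$,
\begin{equation}\label{eq-derivative}
\partial_t\Phi(i,p)=u(x_i(p)),\qquad\textnormal{for almost every }p.
\end{equation}
Indeed, $\Phi(i+s,p)=h_C(p,1,s)$, where $C\subseteq\R^{n+1}$ is the closure of $\{(x,f_i(x),u(x)):x\in\Omega\}$. If $(x,y,z)$ maximizes $\langle(p,1,0),\cdot\rangle$ on $C$, then $(x,y)$ maximizes $\langle(p,1),\cdot\rangle$ on $P_i$. For almost every $p$, Lemma \ref{lemma-polar} then gives $x=x_i(p)\in\Omega$ and $y=f_i(x)$, and the continuity of $u$ at $x$ gives $z=u(x)$. So the maximizer on $C$ is unique and is the gradient of $h_C$ at $(p,1,0)$. This proves (\ref{eq-derivative}).

By (\ref{eq-derivative}) and (\ref{eq-polar}), the numbers in Proposition \ref{prop-key} are
$$\alpha_i^\pm=\int_\Omega u_\pm k_i\,dx,\qquad\textnormal{where }k_i(x):=\kappa\Big(\big(|x|^2+f_i(x)^2\big)^{-1/2}\Big).$$
Since $f_1^2-f_0^2=(f_0+f_1)u$, Lemma \ref{lemma-kappa} shows that $k_1<k_0$ on the open set $\{u>0\}$ and $k_1>k_0$ on the open set $\{u<0\}$. If both sets were non-empty, we would get $\alpha_1^+<\alpha_0^+$ and $\alpha_1^->\alpha_0^-$, which Proposition \ref{prop-key} excludes.

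Consequently, $f_0\leq f_1$ on $\Omega$ or $f_1\leq f_0$ on $\Omega$. In the first case, $h_{P_0}(p,1)\leq h_{P_1}(p,1)$ for all $p$. By homogeneity and continuity, $h_{P_0}\leq h_{P_1}$ on $e^+$, that is, $K_1\cap e^+\subseteq K_0\cap e^+$. The second case gives the opposite inclusion.
\end{proof}

\section{Axial symmetry and proof of Theorem \ref{thm-main}}

The barycentre determines which of the two inclusions in Theorem \ref{thm-reflection} holds. This identifies the axis and gives, at the same time, the monotonicity along meridians of \cite[Proposition 7.1(i)]{Saroglou}.

\begin{corollary}\label{cor-monotone}
Let $K$ be as in Theorem \ref{thm-main}. If $v,w\in\Sn$ and $\langle b(K),v\rangle\geq\langle b(K),w\rangle$, then $h_K(v)\geq h_K(w)$.
\end{corollary}
\begin{proof}
We may assume that $v\neq w$. Set $e:=(v-w)/|v-w|$, so that $w=R_ev$ and $\langle b(K),e\rangle\geq0$. Then
$$\int_{K\cap e^+}\langle X,e\rangle\,dX-\int_{(R_eK)\cap e^+}\langle X,e\rangle\,dX=\int_K\langle X,e\rangle\,dX\geq0.$$
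Hence, the convex body $K\cap e^+$ is not a proper subset of the convex body $(R_eK)\cap e^+$, and Theorem \ref{thm-reflection} gives $(R_eK)\cap e^+\subseteq K$. Now let $X\in K$. If $X\in e^+$, then $\langle X,w\rangle\leq\langle X,v\rangle\leq h_K(v)$. Otherwise, $R_eX\in K$ and $\langle X,w\rangle=\langle R_eX,v\rangle\leq h_K(v)$. Taking the maximum over $X$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Set $b:=b(K)$. By Corollary \ref{cor-monotone}, on $\Sn$ the value $h_K(v)$ is a non-decreasing function of $\langle b,v\rangle$ alone. If $b=o$, then $h_K$ is constant on $\Sn$. This proves (ii), as well as (i) and (iii) in this case. If $b\neq o$, then $K$ is invariant under every orthogonal map that fixes $b$, and (i) follows.

It remains to prove (iii) for $b\neq o$. As $G$ is monotone, $g(v):=G(h_K(v))$ is a monotone function of $\langle b,v\rangle$. Therefore, the continuous integrand in
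$$\int_{\Sn}\langle b,v\rangle\big(g(v)-g(-v)\big)\,d\Ha(v)=2\int_{\Sn}\langle b,v\rangle\,dS_K(v)=0$$
does not change sign, and so it vanishes identically. In particular, $g(b/|b|)=g(-b/|b|)$. These are the two extreme values of $g$, so $g$ is constant. By (\ref{eq-main}) and Minkowski's uniqueness theorem, $K$ is a ball. If $G$ is strictly monotone, then $h_K$ itself is constant on $\Sn$, and the ball is centered at $o$.
\end{proof}

\end{document}
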